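\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\sD}{{\cal D}}
\newcommand{\sG}{{\cal G}}
\newcommand{\sS}{{\cal S}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\bsq}{\hfill\rule{.8ex}{.9ex}\medskip}

\begin{document}

\begin{center}
{\Large\bf Long Gaps in Graham's Problem\\[.3ex] on Central Binomial Coefficients}

\vspace{1.5\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}
Graham's problem concerns the integers $n$ for which $\binom{2n}{n}$ is
coprime to $105$. The standard heuristic predicts that about $X^{0.026}$
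of them lie below $X$, and that they occur at every scale. This paper shows
that for any three odd primes there are intervals $[x,Lx]$, with $L$
arbitrarily large, on which $\binom{2n}{n}$ is never coprime to their
product. The counting function therefore has no order of magnitude
$X^{\theta}$ with $\theta>0$. The proof is unconditional and effective, and
it applies to restricted digits in any number of bases. For small digits in
two bases, such gaps occur exactly when the condition of Erd\H{o}s, Graham,
Ruzsa and Straus fails. The same obstruction disproves the conjecture of Yu
on radial projections which underlies his conditional solution of Graham's
problem.

\section{Introduction}

Graham's problem asks whether $\binom{2n}{n}$ is coprime to
$105=3\cdot5\cdot7$ for infinitely many $n$. By Kummer's theorem, an odd
prime $p$ fails to divide $\binom{2n}{n}$ exactly when every base $p$ digit
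of $n$ is less than $p/2$. The problem thus asks for integers with small
digits in three bases at once. It is Problem 376 in \cite{EP}, and the
known solutions are recorded in \cite{OEIS}.

Two bases are much better understood. Erd\H{o}s, Graham, Ruzsa and Straus
\cite{EGRS} proved that infinitely many integers have all base $g_1$ digits
at most $A_1$ and all base $g_2$ digits at most $A_2$, provided that
\begin{equation}\label{egrs}
\frac{A_1}{g_1-1}+\frac{A_2}{g_2-1}\ge 1 .
\end{equation}
This handles any two odd primes. Yu \cite[Theorem 2.4]{Yu} reproved the
case of two primes with Newhouse's gap lemma. His argument gives a solution
in every interval $[X,CX]$, for a constant $C$ depending on the primes.

For three primes, Pomerance \cite{Po} gave a heuristic which treats the
three expansions as independent. It suggests about $X^{\theta}$ solutions of
Graham's problem up to $X$, where $\theta=0.02595\ldots$. Burrell and Yu
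\cite{BY} obtained the upper bound $X^{0.026}$ under Schanuel's conjecture.
As Bloom and Croot \cite{BC} explain, the heuristic also predicts a
solution in $[X,2X)$ for every large $X$. Leading digits force one to
enlarge the factor $2$, so the real question is whether some constant $C$
will do, as it does for two primes. There is evidence in favor. Improving on
Croot, Mousavi and Schmidt \cite{CMS}, Bloom and Croot proved this for any
fixed number of sufficiently large primes and all large $X$, if
$\epsilon\log n$ of the digits are exempted and $C$ may depend on $\epsilon$.
With no exempted digits, Yu \cite[Theorem 2.2]{Yu} derived a positive answer
to Graham's problem from Schanuel's conjecture together with a conjecture on
radial projections of Cantor sets. That argument would also give a solution
in every interval $[X,CX]$.

The main result of this paper, Theorem~\ref{th21}, answers the question in
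the negative: no constant $C$ works, for any three odd primes, however
large. Theorem~\ref{th23} gives a criterion for general bases, and shows
that \eqref{egrs} is the exact condition under which such a constant exists
for two bases. Theorem~\ref{th24} disproves the radial projection
conjecture. These results do not decide whether Graham's problem has
infinitely many solutions, and they are consistent with the count being
$X^{\theta+o(1)}$, as conjectured in \cite[Conjecture 1.4]{Yu}.

The idea is as follows. Let $P_1,P_2,P_3$ be nearly equal powers of the
three primes. For a solution $n$, the three points $n/P_i \pmod 1$ all lie in
the half circle $[0,\frac12)$. As $n$ grows they rotate quickly and drift
apart slowly. Once they no longer fit in any half circle, a whole interval
of $n$ is excluded. The location of this interval depends on the differences
$1/P_i-1/P_j$, and it can lie far above the powers themselves. Coincidences
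of powers of very different sizes can therefore be tuned to exclude adjacent
intervals.

The difficulty in tuning them is that the numbers $1/\log p_i$ are not known
to be linearly independent over $\QQ$, let alone with a Diophantine
exponent. In \S3 we prepare a substitute: a pigeonhole argument which yields
one direction of drift that is available at many successive scales. We have
almost no control over this direction. In \S4 we use a sum of independent
Bernoulli variables to show that a bounded number of speeds of drift
suffices, whatever the direction. In \S5 these facts are combined to double
the ratio of a gap at the cost of a bounded number of exponentiations. The
results on digits and on projections are proved in \S6.

Near coincidences of powers have produced irregular behavior in other
problems. Nazarov, Peres and Shmerkin \cite{NPS} used them to find singular
convolutions of Cantor measures for a residual set of scalings, and Rapaport
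\cite{Ra} found a planar analogue. They are iterated in the proof that the
sums of distinct powers of $3$ and distinct powers of $4$ have lower density
zero \cite[Problem 125]{EP}. Wu and Yan \cite{WY} aligned intervals attached
to powers of many primes, assuming the linear independence just mentioned, in
a problem on harmonic numbers. The passage in \S4 from the Fourier
coefficients of a Bernoulli sum to a discrepancy bound is as in Lagarias and
Soundararajan \cite[\S4]{LS}.

\paragraph{Notation.} We write $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi i x}$. The
fractional part of $x$ is $\{x\}$, and its distance to the nearest integer is
$\|x\|$. For $v\in\RR^r$ we put $|v|=\max_i|v_i|$ and
$\spr(v)=\max_i v_i-\min_i v_i$; the latter is a seminorm. The $k$-fold
iterate of the exponential function is $\exp_k$, and $\log^*X$ is the least
$k$ with $\exp_k(1)\ge X$. Integers $g_1,\dots,g_r\ge2$ are {\em
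multiplicatively independent} if their logarithms are linearly independent
over $\QQ$.

\section{Main Results}

Gaps are measured by ratios throughout.

\begin{defi}
A set $\sS\subset[1,\infty)$ has {\em bounded gaps} if there is a constant
$C$ such that $\sS$ meets $[X,CX]$ for every $X\ge1$.
\end{defi}

Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{th21}
Let $p_1,p_2,p_3$ be distinct odd primes. There is an effectively computable
integer $C$ with the following property. For all integers $h,V\ge1$ there is
an $x\ge1$ with $2^hx\le\exp_{ChV}(1)$ such that
\begin{equation}\label{eq21}
\sum_{i=1}^3 v_{p_i}\left(\binom{2n}{n}\right)\ge V
\qquad\mbox{for every integer } n\in[x,2^hx].
\end{equation}
For fixed $h$ and $V$, the set of all $x\ge1$ satisfying \eqref{eq21} has
bounded gaps.
\end{theorem}

Let $\sG$ be the set of $n\ge1$ with $\binom{2n}{n}$ coprime to $p_1p_2p_3$,
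and let $G(X)$ be its counting function. Taking $V=1$, we see that for all
large $X$ the range $[1,X]$ contains an interval $[x,Lx]$ free of elements of
$\sG$, with
\begin{equation}\label{eq22}
L\ge\exp(c\log^*X),
\end{equation}
where $c>0$ depends only on the primes. Moreover, for each $h$ there are
arbitrarily large $x$ with $G(2^hx)=G(x)$. An estimate
$$
c_1X^{\theta}\le G(X)\le c_2X^{\theta}\qquad(X\ge X_0)
$$
with $c_1,\theta>0$ is therefore impossible, since it would give
$2^{h\theta}\le c_2/c_1$ for every $h$.

Theorem~\ref{th21} is a special case of a statement about real numbers.

\begin{theorem}\label{th22}
Let $g_1,\dots,g_r\ge2$ be multiplicatively independent integers, and let
$O_1,\dots,O_r$ be nonempty open arcs of $\TT$ whose lengths have sum greater
than $1$. There is an integer $C$, effectively computable from these data,
with the following property. For all integers $h,V\ge1$ there is an $x\ge1$
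with $2^hx\le\exp_{ChV}(1)$ such that
\begin{equation}\label{eq23}
\#\left\{(i,a):\ 1\le i\le r,\ a\ge1,\ y/g_i^{a}\in O_i \ ({\rm mod}\ 1)\right\}\ge V
\end{equation}
for every real $y\in[x,2^hx]$. For fixed $h$ and $V$, the set of all $x\ge1$
for which \eqref{eq23} holds throughout $[x,2^hx]$ has bounded gaps.
\end{theorem}

For a nonempty proper subset $\sD$ of $\{0,1,\dots,g-1\}$, put
$$
K(g,\sD):=\Big\{\sum_{j\ge1}d_jg^{-j}:\ d_j\in\sD\Big\},
$$
and let $\gamma(g,\sD)$ be the length of the longest open arc of $\TT$ that
misses $K(g,\sD)$ modulo one. In particular
$$
\gamma(g,\{0,1,\dots,A\})=1-\frac{A}{g-1}.
$$
The next result shows that the threshold $1$ in Theorem~\ref{th22} cannot be
lowered.

\begin{theorem}\label{th23}
Let $g_1,\dots,g_r$ be multiplicatively independent, and let $\sD_i$ be a
proper subset of $\{0,\dots,g_i-1\}$ containing $0$. Let $\sS$ be the set of
positive integers whose base $g_i$ digits all lie in $\sD_i$, for every $i$.
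Put $\sigma=\sum_i\gamma(g_i,\sD_i)$.

(1) If $\sigma>1$, then $\sS$ does not have bounded gaps. For all large $X$ it
misses an interval $[x,Lx]\subset[1,X]$ satisfying \eqref{eq22}, with $c>0$
depending on the bases and digits.

\noindent Suppose further that $\sD_i=\{0,\dots,A_i\}$ with $1\le A_i\le g_i-2$.

(2) If $r=2$ and $\sigma\le1$, then $\sS$ has bounded gaps.

(3) If $\sigma\le1-\eta$ with $\eta>0$, and $g_i\ge(12r^2/\eta^2)^r$ for all
$i$, then $\sS$ has bounded gaps.
\end{theorem}

The new assertion is (1). Parts (2) and (3) are thickness arguments of the
kind used in \cite{EGRS} and \cite{Yu}, and are included to show sharpness.
For $r=2$ the inequality $\sigma\le1$ is the condition \eqref{egrs}. Part (1)
applies, for example, to the digits $\{0,1\}$ in bases $3$ and $5$, where
Bloom and Croot \cite{BC} conjecture that $\sS$ is infinite.

For $A\subset\RR^r$ and $b\in\RR^r$, the {\em radial projection} of $A$ from
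$b$ is the set $\Pi_b(A)$ of unit vectors pointing from $b$ to the points of
$A\setminus\{b\}$. Yu \cite[Conjecture 2.1]{Yu} considered products $A$ of $r$
self-similar subsets of $\RR$, each with the open set condition and a single
contraction ratio, the $r$ ratios being multiplicatively independent. He
conjectured that if $\dim_H A>r-1$, then $\Pi_b(A)$ has nonempty interior for
every $b$.

\begin{theorem}\label{th24}
Suppose that $1/\log g_1,\dots,1/\log g_r$ are linearly independent over
$\QQ$, and that $\sum_i\gamma(g_i,\sD_i)>1$. Let
$$
F=\prod_{i=1}^r\big(K(g_i,\sD_i)+\ZZ\big).
$$
Then $\Pi_b(F)$ has empty interior for every $b\in\RR^r$.
\end{theorem}

For $r=2$ the first hypothesis is just multiplicative independence. The set
$$
A=K(3,\{0,1\})\times K(4,\{0,1\})
$$
has dimension $\frac{\log2}{\log3}+\frac12>1$, and
$\frac12+\frac23>1$. Thus the conjecture is false, and for this set it fails
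at every point $b$.

The conditional solution of Graham's problem in \cite{Yu} cannot be rescued by
restricting the conjecture to the case used there. That argument assumes that
$1/\log3$, $1/\log5$, $1/\log7$ are linearly independent, and it needs an
interior point of $\Pi_0(F)$ for the digits below $p/2$ in the bases
$p=3,5,7$. By Theorem~\ref{th24}, the assumption rules out such a point.

\section{Near Coincidences of Powers}

Fix integers $g_1,\dots,g_r\ge2$, and put
$$
\ell_i=\log g_i,\qquad \Lambda=\ell_1\ZZ\times\cdots\times\ell_r\ZZ .
$$
A point $\lambda\in\Lambda$ with positive coordinates and small
$\spr(\lambda)$ represents nearly equal powers $e^{\lambda_i}$ of the $r$
bases. We begin with standard facts about such points.

\begin{prop}\label{pr31}
For every sufficiently large $X$ there is a $\lambda\in\Lambda$ with
$$
\spr(\lambda)\le 1/X,\qquad X\le\lambda_i\le X^{2r+2}\quad(1\le i\le r).
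$$
\end{prop}

\paragraph{Proof.} Let $\ell=\max_i\ell_i$, $n=\lceil2X\rceil$ and
$N=\lceil2n\ell X\rceil$. By Dirichlet's theorem there are integers
$1\le q\le N^r$ and $a_i$ with $|q/\ell_i-a_i|\le1/N$. Put
$\lambda_i=na_i\ell_i$. Then $|\lambda_i-nq|\le1/(2X)$, and
$2X\le nq\le nN^r=O(X^{2r+1})$. \bsq

\begin{prop}\label{pr32}
(1) Let $\delta>0$. Consider the real numbers $Q\ge1$ for which there are
integers $a_i\ge0$ with $|Q/g_i^{a_i}-1|\le\delta$ for all $i$. They form a
set with bounded gaps.

(2) Suppose that the $1/\ell_i$ are linearly independent over $\QQ$. Then for
every $Q_0$ the points $(Q/g_1^{a_1},\dots,Q/g_r^{a_r})$, with $Q\ge Q_0$ real
and $a_i\ge1$ integers, are dense in $(0,\infty)^r$.
\end{prop}

\paragraph{Proof.} Let $\phi(u)=(u/\ell_1,\dots,u/\ell_r)\in\TT^r$. Given
$\epsilon>0$, finitely many points $\phi(u_j)$ form an $\epsilon$-net for
$\phi(\RR)$. For every $u$, one of the points $\phi(u-u_j)$ is then within
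$\epsilon$ of $0$. Taking $Q=e^{u-u_j}$ with $u$ large gives (1). Under the
hypothesis of (2), Kronecker's theorem \cite[Theorem 444]{HW} says that
$\phi([u_0,\infty))$ is dense in $\TT^r$ for every $u_0$, which gives (2).
\bsq

Part (2) is used only for Theorem~\ref{th24}. Elsewhere its place is taken by
the following pigeonhole principle, which is in the spirit of a lemma of Brown
\cite{Br}.

\begin{prop}\label{pr33}
Let $B\ge2$ and $d\ge1$. A sequence of $B^d$ nonzero vectors whose span has
dimension at most $d$ contains $B$ consecutive nonempty blocks that all have
the same span.
\end{prop}

\paragraph{Proof.} Cut the sequence into $B$ blocks of length $B^{d-1}$. If
every block spans a space of dimension $d$, then each of these spaces is the
span of the whole sequence, and we are done. This always happens when $d=1$.
Otherwise some block spans a space of dimension at most $d-1$, and we apply
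induction to that block. \bsq

\section{Random Sums on the Torus}

The {\em discrepancy} $D$ of points $z_1,\dots,z_M\in\TT^r$ is the supremum,
over all products of arcs, of the absolute difference between the proportion
of the points in the product and its volume. We use a weak form of the
Erd\H{o}s--Tur\'an--Koksma inequality.

\begin{prop}\label{pr41}
There is a constant $C_r$ such that for every integer $H\ge1$,
$$
D\le C_r\Big(\frac1H+\sum_{m\in\ZZ^r,\ 0<|m|\le H}
\Big|\frac1M\sum_{j=1}^Me(m\cdot z_j)\Big|\Big).
$$
\end{prop}

\paragraph{Proof.} See Drmota and Tichy \cite[Theorem 1.21]{DT}. \bsq

A line in $\TT^r$ may take arbitrarily long to become $\rho$-dense. The next
lemma selects a bounded number of its points which remain $\rho$-dense when
their parameters are all multiplied by any $t\in[1,2]$. It is essential that
the number of points does not depend on the line.

\begin{lemma}\label{le41}
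Given $r\ge1$ and $0<\rho<1$, there are integers $H$ and $M$ with the following
property. Let $w\in\RR^r$ and $\delta>0$ satisfy $|m\cdot w|\ge\delta$ for all
$m\in\ZZ^r$ with $0<|m|\le H$. Then there are real numbers
$$
s_1=0,\ s_2,\ \dots,\ s_M,\qquad |s_j|\le M/\delta,
$$
such that for every $t\in[1,2]$ and every $\xi\in\RR^r$ there is a $j$ with
$\|ts_jw_i-\xi_i\|\le\rho$ for all $i$.
\end{lemma}

\paragraph{Proof.} Choose $H$ and then $N$ so that, with $R=(2H+1)^r-1$,
$$
C_r\big(H^{-1}+R\,2^{-N}\big)<\rho^r .
$$
Let $\beta_{m,n}$ be independent random variables, each equal to $0$ or $1$
with probability $\frac12$, and put
$$
S=\sum_{0<|m|\le H}\ \sum_{n=1}^N\frac{\beta_{m,n}}{3\,m\cdot w}.
$$
Let $s_1=0,s_2,\dots,s_M$ list the values of $S$ with multiplicity, so that
$M=2^{NR}$ and $|s_j|\le NR/\delta\le M/\delta$.

Fix $t\in[1,2]$ and $m$ with $0<|m|\le H$. By independence, the expectation of
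$e(tS\,m\cdot w)$ is a product of $NR$ factors, each of modulus at most $1$.
The $N$ factors belonging to this $m$ have modulus
$$
\Big|\frac{1+e(t/3)}{2}\Big|=|\cos(\pi t/3)|\le\frac12 .
$$
Hence $|M^{-1}\sum_je(m\cdot ts_jw)|\le2^{-N}$. By Proposition~\ref{pr41} the
points $ts_jw$ have discrepancy less than $\rho^r$, so every cube of side
$\rho$ in $\TT^r$ contains one of them. \bsq

\section{Construction of the Gaps}

We first isolate the obstruction.

\begin{lemma}\label{le51}
Let $O_1,\dots,O_r$ be nonempty open arcs of total length greater than $1$.
There are $0<\rho<1$ and $\xi\in\RR^r$ such that for every real $u$ there is an
$i$ with
$$
[u+\xi_i-4\rho,\ u+\xi_i+4\rho]\subset O_i\pmod 1 .
$$
\end{lemma}

\paragraph{Proof.} Shorten each arc by $4\rho$ at both ends. For small $\rho$
the resulting open arcs $O_i'$ are nonempty and still have total length greater
than $1$. Laying them end to end with small overlaps, we obtain translates
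$O_i'-\xi_i$ which cover $\TT$. \bsq

For the rest of this section we fix bases and arcs as in Theorem~\ref{th22}.
We take $\rho,\xi$ from Lemma~\ref{le51}, and then $H,M$ from
Lemma~\ref{le41}. A {\em hit} for a real number $y$, with {\em margin}
$\mu\ge0$, is a pair $(i,P)$ such that $P=g_i^a$ for some $a\ge1$ and
$$
[y/P-\mu,\ y/P+\mu]\subset O_i\pmod 1 .
$$
Thus \eqref{eq23} counts the hits with margin $0$.

The following lemma is the main step. It gives a multiplier $Q$ which is so
close to a power of every base that it preserves existing hits, and which also
creates a new hit for every point of a prescribed interval of ratio $2$.

\begin{lemma}\label{le52}
There are constants $k$ and $Y_0$ such that the following holds whenever
$Y\ge Y_0$ and $1\le x\le Y$. There is a real number $Q$ with
$2\le Q\le\exp_k(Y)$, and there are powers $P_i>1$ of $g_i$, such that

(1) $|Q/P_i-1|\le Y^{-2}$ for $1\le i\le r$;

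(2) every $y\in[Qx,2Qx]$ has a hit $(i,P)$ with margin $2\rho$ and $P\le P_i$.
\end{lemma}

\paragraph{Proof.} Throughout, $Y_0$ is taken sufficiently large in terms of
the bases and of $\rho$, $H$ and $M$.

{\em Step 1: a direction available at many scales.} Put $X_0=Y$ and
$X_{n+1}=\exp_3(X_n)$. For $1\le n\le(M+1)^r$ let $\lambda^{(n)}\in\Lambda$ be
given by Proposition~\ref{pr31} with $X=X_n$. By Proposition~\ref{pr33} there
are consecutive blocks of indices $I_0,I_1,\dots,I_M$ such that the real span
of $\{\lambda^{(n)}:n\in I_j\}$ is the same for all $j$. Put
$$
Z_j=X_{\max I_j},\qquad w=\lambda^{(\max I_0)},\qquad W=\exp_2(Z_0).
$$
Then $w$ lies in the span of every block, and $|w|\le Z_0^{2r+2}$. For
$j\ge1$ and $n\in I_j$ we have $\exp_3(Z_{j-1})\le X_n\le Z_j$.

Each $w_i$ is a positive integer multiple of $\log g_i$. By multiplicative
independence, if $0<|m|\le H$ then $m\cdot w=\log(U/U')$ for distinct positive
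integers $U,U'\le\exp(rH|w|)$. Consequently
$$
|m\cdot w|\ge1/\max(U,U')\ge\exp(-rH|w|).
$$
Lemma~\ref{le41} now provides $s_1=0,s_2,\dots,s_M$, and
\begin{equation}\label{eq51}
|s_jw|\le M|w|\exp(rH|w|)\le W .
\end{equation}

{\em Step 2: one coincidence for each $s_j$.} Put $x_0=x$. For $j=1,\dots,M$
we construct a real number $Q_j\ge W^4$ and powers $P_{j,i}>1$ of $g_i$ such
that, writing
$$
x_j=Q_jx_{j-1},\qquad Q_j/P_{j,i}=\exp(\epsilon_{j,i}),
$$
we have $x_j\le\exp_2(Z_j)$ and
\begin{equation}\label{eq52}
|x_{j-1}\epsilon_{j,i}-s_jw_i|\le1/W\qquad(1\le i\le r).
\end{equation}
Note that $1\le x_0\le\exp_2(Z_0)$. Suppose that $x_{j-1}$ has been defined,
and put $v=s_jw/x_{j-1}$, so that $|v|\le W$. Choose a basis of the common span
from among the $\lambda^{(n)}$ with $n\in I_j$, and write
$-v=\sum c_n\lambda^{(n)}$ in this basis. Let
$$
\lambda=\sum(\lceil c_n\rceil+1)\lambda^{(n)}\in\Lambda .
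$$
Then $\lambda+v$ is a combination of at least one and at most $r$ of these
$\lambda^{(n)}$, with coefficients in $[1,2)$. Therefore
\begin{equation}\label{eq53}
\exp_3(Z_{j-1})\le\lambda_i+v_i\le2rZ_j^{2r+2},\qquad
\spr(\lambda+v)\le\frac{2r}{\exp_3(Z_{j-1})}.
\end{equation}
Define $Q_j=\exp(\lambda_1+v_1)$ and $P_{j,i}=\exp(\lambda_i)$. Since
$\lambda_i\ge e^W-W>0$, the number $P_{j,i}$ is a power of $g_i$ greater than
$1$. From \eqref{eq53} we get $Q_j\ge\exp(e^W)\ge W^4$ and
$$
x_j\le\exp_2(Z_{j-1})\exp\big(2rZ_j^{2r+2}\big)\le\exp_2(Z_j).
$$
Finally $\epsilon_{j,i}-v_i=(\lambda_1+v_1)-(\lambda_i+v_i)$. Writing
$T=\exp_2(Z_{j-1})\ge W$, we find that
$$
|x_{j-1}\epsilon_{j,i}-s_jw_i|=x_{j-1}|\epsilon_{j,i}-v_i|
\le2rTe^{-T}\le1/W,
$$
which is \eqref{eq52}.

{\em Step 3: multiplying the coincidences.} Put
$$
Q=Q_1\cdots Q_M,\qquad P_i^{(j)}=P_{j,i}P_{j+1,i}\cdots P_{M,i},\qquad
P_i=P_i^{(1)} .
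$$
Then $2\le Q\le x_M\le\exp_k(Y)$ with $k=3(M+1)^r+2$. Fix $i$ and $j$, and let
$\tau=\epsilon_{j,i}+\cdots+\epsilon_{M,i}$, so that
$Qx/P_i^{(j)}=x_{j-1}e^{\tau}$. For $n>j$, the bounds \eqref{eq51} and
\eqref{eq52} give
$$
x_{j-1}|\epsilon_{n,i}|\le2W\,\frac{x_{j-1}}{x_{n-1}}\le\frac{2}{W^3}.
$$
It follows that $|x_{j-1}\tau-s_jw_i|\le2/W$. If $j=1$ then $s_j=0$, so
$|x_0\tau|\le2/W$, while $x_0\ge1$. If $j\ge2$ then $|x_{j-1}\tau|\le2W$, while
$x_{j-1}\ge W^4$. In both cases $|\tau|\le1$ and
$x_{j-1}\tau^2\le4/W^2\le1/W$. Using $|e^{\tau}-1-\tau|\le\tau^2$, we obtain
\begin{equation}\label{eq54}
\Big|\frac{Qx}{P_i^{(j)}}-x_{j-1}-s_jw_i\Big|\le\frac3W
\qquad(1\le i\le r,\ 1\le j\le M).
\end{equation}
The case $j=1$ gives $|Q/P_i-1|\le3/W\le Y^{-2}$, which proves (1).

For (2), write $y=tQx$ with $t\in[1,2]$. By Lemma~\ref{le41} there is a $j$
with $\|ts_jw_i-\xi_i\|\le\rho$ for all $i$. Put $u=tx_{j-1}$. Multiplying
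\eqref{eq54} by $t$, we see that
$$
\big\|y/P_i^{(j)}-u-\xi_i\big\|\le\rho+6/W\le2\rho\qquad(1\le i\le r).
$$
For the index $i$ which Lemma~\ref{le51} attaches to $u$, the pair
$(i,P_i^{(j)})$ is a hit for $y$ with margin $2\rho$. It satisfies
$P_i^{(j)}\le P_i$. \bsq

\paragraph{Proof of Theorem~\ref{th22}.} We may assume that $Y_0\ge2/\rho$. Let
$d_1,\dots,d_{hV}$ be a list in which each of $0,1,\dots,h-1$ occurs $V$ times.
Put $z_0=Y_0$. At stage $n=1,\dots,hV$, apply Lemma~\ref{le52} with
$$
x=2^{d_n}z_{n-1},\qquad Y=Y_n:=2^hz_{n-1},
$$
and use the resulting $Q$ to define $z_n=Qz_{n-1}$. Then
$2Y_n\le Y_{n+1}\le\exp_{k+1}(Y_n)$. Hence $\sum_{n\ge1}1/Y_n\le\rho$, and
$$
2^hz_{hV}\le\exp_{(k+1)hV}(2^hY_0)\le\exp_{ChV}(1)
$$
for a suitable integer $C$.

Fix $t\in[1,2^h]$, and follow the numbers $tz_n$. If $(i,P)$ is a hit for
$tz_{n-1}$, and $P_i$ is the power supplied at stage $n$, then
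$$
\Big|\frac{tz_n}{PP_i}-\frac{tz_{n-1}}{P}\Big|
=\frac{tz_{n-1}}{P}\,\Big|\frac{Q}{P_i}-1\Big|\le\frac1{Y_n}.
$$
So the hit is carried to $(i,PP_i)$, and its margin drops by at most $1/Y_n$.
A hit created with margin $2\rho$ therefore survives all later stages, with
margin at least $\rho$. Distinct hits remain distinct. Whenever
$t\in[2^{d_n},2^{d_n+1}]$, stage $n$ creates a hit $(i,P')$ for $tz_n$ with
$P'\le P_i$. This differs from all the hits carried forward, since these have
$PP_i>P_i$. There are at least $V$ such stages. Thus, with $x=z_{hV}$, every
$y\in[x,2^hx]$ has at least $V$ hits with margin $\rho$. This proves the first
assertion. All the constants used are effective.

For the second assertion, let $Q$ be as in Proposition~\ref{pr32}(1), with
$\delta=\rho/(2^hx)$. The same calculation carries the hits of each
$y\in[x,2^hx]$ to distinct hits of $Qy$ with margin $0$. Hence \eqref{eq23}
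holds throughout $[Qx,2^hQx]$, and the numbers $Qx$ form a set with bounded
gaps. \bsq

\paragraph{Proof of Theorem~\ref{th21}.} Legendre's formula gives
$$
v_p\left(\binom{2n}{n}\right)
=\sum_{a\ge1}\Big(\Big\lfloor\frac{2n}{p^a}\Big\rfloor
-2\Big\lfloor\frac{n}{p^a}\Big\rfloor\Big)
=\#\Big\{a\ge1:\ \Big\{\frac{n}{p^a}\Big\}\ge\frac12\Big\}.
$$
Apply Theorem~\ref{th22} with $g_i=p_i$ and $O_i=(\frac12,1)$ for $i=1,2,3$.
The arcs have total length $\frac32$. \bsq

\section{Application to Digits and Radial Projections}

We need the gap lemma of Newhouse \cite{Ne}, with the case of equality due to
Astels \cite{As}, for one family of Cantor sets.

\begin{prop}\label{pr61}
For $i=1,2$ let $C_i$ be a nondegenerate affine image of
$K(g_i,\{0,\dots,A_i\})$, where $1\le A_i\le g_i-2$, and assume \eqref{egrs}.
If
$$
\min C_1<\min C_2<\max C_1<\max C_2,
$$
then $C_1\cap C_2\ne\emptyset$.
\end{prop}

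\paragraph{Proof.} The gap lemma says that two Cantor sets intersect if their
thicknesses have product at least $1$ and neither lies in a complementary
interval of the other. The set $C_i$ has thickness $A_i/(g_i-1-A_i)$, so the
first condition is \eqref{egrs}. The second follows from the order of the
endpoints. See \cite[\S3.3]{Yu} for the lemma and the value of the thickness.
\bsq

\paragraph{Proof of Theorem~\ref{th23}.} (1) Let $O_i$ be an open arc of length
$\gamma(g_i,\sD_i)$ which misses $K(g_i,\sD_i)$. Since $0\in\sD_i$, every
$n\in\sS$ has $\{n/g_i^a\}\in K(g_i,\sD_i)$ for all $i$ and all $a\ge1$. So $n$
has no hits, and the claim follows from Theorem~\ref{th22} with $V=1$.

For the other two parts write $\kappa_i=A_i/(g_i-1)$.

(2) We may assume that $\kappa_1\le\kappa_2$. Since $\log g_1/\log g_2$ is
irrational, the integers $a\ge1$ for which there is an integer $a'$ with
$1<g_2^{a'}/g_1^a<1+\kappa_1$ form an infinite sequence with bounded
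differences. For such $a$, Proposition~\ref{pr61} applies to
$$
C_1=g_1^a\big(1+K(g_1,\sD_1)\big),\qquad
C_2=g_2^{a'}\big(1+K(g_2,\sD_2)\big).
$$
The integer part of a common point belongs to $\sS\cap[g_1^a,2g_1^a]$.

(3) Call $y$ {\em good} for the power $P=g_i^a$ if $\{y/P\}\le\kappa_i$. If
$y\ge1$ is good for all the powers with $a\ge1$, then
$\lfloor y\rfloor\in\sS$, because the base $g_i$ digits of $\lfloor y\rfloor$
are $\lfloor g_i\{y/g_i^a\}\rfloor\le\lfloor A_i+\kappa_i\rfloor=A_i$.

Put $B=2r/\eta$ and $R=12r^2/\eta^2$. List these powers in increasing order,
and cut the list into clusters wherever two neighbors have ratio at least $R$.
A cluster contains at most one power of each base. Otherwise it would contain
two powers of some $g_i$ at most $r$ places apart, and their ratio would be
less than $R^r\le g_i$.

Consider a cluster with least element $P_-$ and greatest element $P_+$, and a
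closed interval $I$ of length $|I|\ge BP_+$. The points of $I$ which are good
for the whole cluster have measure at least
$$
|I|-\sigma|I|-rP_+\ge\eta|I|/2 .
$$
They form at most $3r|I|/P_-$ closed intervals. One of these has length at
least $\eta P_-/(6r)=BP_-/R$, which is long enough to repeat the argument with
the next cluster down.

Start from any cluster, with $I=[BP_+,2BP_+]$. Descending through the clusters,
we find $y\in I$ which is good for all powers up to $P_+$. It is also good for
every larger power $P$, since $y/P\le2B/R\le\eta\le\min_i\kappa_i$. Hence $\sS$
meets $[P_+,2BP_+]$. Every power of $g_1$ is within a factor $R^r$ of the top
of its cluster, so $\sS$ has bounded gaps. \bsq

\paragraph{Proof of Theorem~\ref{th24}.} Write $F=F_1\times\cdots\times F_r$.
We use only that each $F_i$ is closed, has period $1$, satisfies
$g_iF_i\subset F_i$, and misses an open arc $O_i$, where the arcs have total
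length greater than $1$. These properties are unchanged when $F_i$ is replaced
by $-F_i$. It therefore suffices to treat directions in the open positive
orthant. Take $\rho$ and $\xi$ from Lemma~\ref{le51}. For $t_0>0$ put
$$
U(t_0)=\big\{z\in(0,\infty)^r:\ b+tz\notin F\ \mbox{ for all }
t\in[t_0,(1+\rho)t_0]\big\}.
$$
This set is open, since $F$ is closed.

We claim that it is dense. Given $Q>0$ and powers $P_i>1$ of $g_i$, choose
$w_i\in[0,1)$ with $w_i\equiv\xi_i-P_ib_i\pmod1$, and put
$$
z_i=\frac{Q+w_i/t_0}{P_i}.
$$
For $t\in[t_0,(1+\rho)t_0]$ we have
$$
P_i(b_i+tz_i)\equiv tQ+\xi_i+(t/t_0-1)w_i\pmod 1,
$$
and the last term lies in $[0,\rho]$. By Lemma~\ref{le51} with $u=tQ$, the left
side lies in $O_i$ for some $i$. Since $P_iF_i\subset F_i$, we conclude that
$b_i+tz_i\notin F_i$. Thus $z\in U(t_0)$. The ratio of $z_i$ to $Q/P_i$ tends
to $1$ as $Q\to\infty$, so the claim follows from Proposition~\ref{pr32}(2).

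By Baire's theorem, the intersection of the sets $U((1+\rho)^n)$ over
$n\in\ZZ$ is dense in $(0,\infty)^r$. For every $z$ in this intersection, the
ray $\{b+tz:t>0\}$ misses $F$. The directions of these rays are dense in the
positive part of the sphere, and none of them belongs to $\Pi_b(F)$. \bsq

\end{document}
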